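\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Ct{\C^{\times}}
\def\Oh{\mathcal{O}}
\def\E{\mathcal{E}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\SU{\mathrm{SU}}
\def\Sym{\mathsf{Sym}}
\def\stab{\mathrm{stab}}
\def\sgn{\mathrm{sgn}}
\def\ot{\otimes}
\def\eps{\varepsilon}

\title{{\bf Degree monoids of orbit closures via localization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"urgisser and Ikenmeyer determined the group generated by the degrees of the
$\SL$-invariants on the orbit closure of a polystable form or tensor, and they
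deduced a criterion for nonnormality. We give a short proof of their theorem
that needs no quotient variety. After one denominator is cleared, the resulting
numerator exhibits both the group of degrees and a missing equation of the boundary.
We also give short proofs of their theorems on the invariants of smallest degree,
using only the first fundamental theorem for $\SL_m$ and linear algebra.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

The program of Mulmuley and Sohoni~\cite{MS} seeks complexity lower bounds in the
coordinate rings of orbit closures. Functions on an orbit are controlled by the
stabilizer, but it is hard to tell which of them extend to the closure.
Kumar~\cite{Kum} proved that the orbit closure of the $n\times n$ determinant is not
normal for $n\ge3$, by finding an $\SL$-invariant function on the orbit that does not
extend although one of its powers does. Similar results for tensors appeared
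in~\cite[\S7]{BI11}. B\"urgisser and Ikenmeyer~\cite{BI} then developed a general theory
of this phenomenon. Our aim is to show how little is needed to prove its main theorem.

\subsection{Results}

Let $w$ be a polystable form or tensor, with orbit $Gw$ and orbit closure $X$.
The degrees of the nonzero homogeneous $\SL$-invariants on $X$ form the
{\em degree monoid} $\E(w)$. The invariant $\Phi$ of least positive degree $e$ is the
{\em fundamental invariant}. On the orbit, a power of the determinant defines
an invariant $\phi$, whose degree $b$ can be read off from the stabilizer.
The main theorem of~\cite{BI} says that $\E(w)$ generates the group $b\Z$ and that
$\Oh(Gw)=\Oh(X)[\Phi^{-1}]$. It further says that if $b<e$, then $X$ is not normal and
$\Phi$ does not generate the ideal of the boundary. We prove it at full strength, for
forms and tensors at once (Theorems~\ref{th:main} and~\ref{th:main-T}).

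In~\cite{BI} the statement on $\E(w)$ comes first. Its proof forms the GIT quotient
of~$X$, shows that this is a curve parametrized by $\C$, finds the $\Ct$-stabilizer of a
point of the curve by separating closed orbits, and applies a lemma on curves with a dense
$\Ct$-orbit. The assertions on the boundary ideal and on normality are then transported
through the quotient map. The principle behind that proof, that the gcd of the degrees
is the order of a scalar stabilizer, also appears in compact form in recent work of
Han~\cite[\S1.3, \S2]{Han}.

We reverse the order. The localization statement needs just one nonconstant invariant,
so it can be proved first. It then provides a least $N\ge0$ for which
\[
 \psi:=\Phi^N\phi
\]
is regular on $X$. Since $\Phi^N$ and $\psi$ are invariants whose degrees differ by $b$,
the statement on $\E(w)$ follows at once. If $b<e$, then the same $\psi$ vanishes on the
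boundary without being a multiple of $\Phi$. Thus the whole of \cite[\S6]{BI} is replaced
by the few lines of Section~\ref{se:clear}. We use no finite generation of invariants, no
quotient map, no scalar stabilizer, and no Peter--Weyl theorem.

Several ingredients are not ours. That an invariant cuts out the boundary is due to
Kumar \cite[Cor.~3.6]{Kum}, who also works with the quotient curve; our limit argument
for it is a shortening of the one in \cite[Prop.~3.9]{BI}. Nonnormality by way of the
integrality of $\phi$ goes back to \cite[Thm.~3.8]{Kum}, and in \cite[Cor.~3.9]{Kum} a
minimal denominator is used to show that an invariant generates a nonradical ideal.
Our contribution is the observation that this device, applied to $\phi$, also determines
the group of degrees, so that the quotient can be dropped altogether.

B\"urgisser and Ikenmeyer also count the explicit descriptions of $\Phi$ among their main
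results, so we reprove these as well. For forms, they rely on theorems of Howe~\cite{Howe}
and on an analysis of the terms of a signed sum. We obtain both from the classical symbolic
method, by computing the effect of one transposition (Theorem~\ref{th:forms}).
For tensors, they combine obstruction designs with identities for Kronecker coefficients.
We use instead that an alternating form of top degree is a determinant
(Theorem~\ref{th:tensors}). The isomorphism that makes this possible is a special case of
a duality of Amanov and Yeliussizov \cite[Thm.~1.2]{AY}, whose proof goes through double
cosets of Young subgroups. We prove the case we need by comparing the rows and the columns
of one matrix. The results of~\cite{BI} on particular forms and tensors, such as their
stabilizers and the Alon--Tarsi type criteria, are not revisited here.

\subsection{Organisation of the paper}

Section~\ref{se:prelim} fixes notation and lists the textbook facts we use.
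Sections~\ref{se:forms} and~\ref{se:tensors} state the main theorem for forms and for
tensors, and treat the generic fundamental invariants. The complete proof of the main
theorem is in Section~\ref{se:proof}, which depends only on Section~\ref{se:prelim}.

\section{Stabilizer period and polystability}\label{se:prelim}

\subsection{Forms and tensors}

Let $D,m\ge1$ and $[m]:=\{1,\ldots,m\}$. We use a common notation for two actions of a
group $G$ on a space $W$, with a subgroup $S$, a character $\chi$, and an integer $q$:
\[
\begin{array}{l|ccccc}
 & W & G & S & \chi(g) & q\\ \hline
\text{forms} & \Sym^D\C^m & \GL_m & \SL_m & \det g & D\\
\text{tensors} & \ot^3\C^m & \GL_m^3 & \SL_m^3 & \det g_1\det g_2\det g_3 & 1
\end{array}
\]
An invertible matrix is a scalar times a matrix of determinant one. Hence for each $g\in G$
there is a pair $(s,h)\in\Ct\times S$ with
\begin{equation}\label{eq:split}
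 \chi(g)=s^m \qquad\text{and}\qquad gv=s^q\,hv \quad\text{for all } v\in W.
\end{equation}
Every pair occurs: take $g=sh$ for forms and $g=(sh_1,h_2,h_3)$ for tensors.
In particular, if $\zeta^m=1$, then some element of $S$ acts on $W$ as the scalar $\zeta^q$.

For $w\in W$ we put $X:=\overline{Gw}$. By~\eqref{eq:split} we have $Gw=\Ct\cdot Sw$.
So $X$ is an irreducible cone, and $\Oh(X)$ is a graded domain, which we view as a subring
of $\Oh(Gw)$. Unless another group is named, {\em invariant} means $S$-invariant.

\begin{definition}
We call $w$ {\em polystable} if $w\neq0$ and $Sw$ is closed. The {\em stabilizer period}
$a(w)$ is the order of the group $\chi(\stab(w))$, where $\stab(w)$ is the stabilizer
in~$G$. The {\em degree period} and the {\em degree monoid} are
\[
 b(w):=\frac{m}{q}\,a(w),\qquad \E(w):=\{d\in\N\mid \Oh(X)^S_d\ne0\}.
\]
\end{definition}

\subsection{Standard facts}

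The proof of the main theorem uses three facts; see \cite{Bor,Har,Kra}.

\begin{itemize}
\item[(F1)] An orbit of a complex algebraic group has the same closure in the Zariski and
the Euclidean topology, and it is Zariski open in this closure. A regular function on $G$
that is constant on the cosets $g\,\stab(w)$ induces a regular function on $Gw$.

\item[(F2)] The average of a polynomial on $W$ over the compact group $\SU_m$, respectively
$\SU_m^3$, is $S$-invariant. In particular, a homogeneous invariant on $X$ is the restriction
of an invariant on $W$ of the same degree.

\item[(F3)] For an irreducible affine variety $X$ and $0\ne f\in\Oh(X)$, the ring of regular
functions on $\{u\in X\mid f(u)\ne0\}$ is $\Oh(X)[f^{-1}]$.
\end{itemize}

For the explicit invariants we also need the first fundamental theorem; see~\cite{Pro}.

\begin{itemize}
\item[(F4)] The algebra of $\SL_m$-invariant polynomials in vectors $v_1,\ldots,v_d\in\C^m$
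is generated by the {\em brackets} $[v_{i_1},\ldots,v_{i_m}]:=\det(v_{i_1},\ldots,v_{i_m})$,
where $i_1<\cdots<i_m$.
\end{itemize}

\section{Fundamental invariant of forms}\label{se:forms}

Here is the main theorem, which comprises \cite[Thm.~3.4, Prop.~3.9, Thm.~3.10]{BI}.
We prove it in Section~\ref{se:proof}.

\begin{theorem}[B\"urgisser and Ikenmeyer]\label{th:main}
Let $w\in\Sym^D\C^m$ be polystable.
\begin{enumerate}
\item The period $a(w)$ is finite, $b(w)$ is an integer, and the subgroup of $\Z$ generated
by $\E(w)$ is $b(w)\Z$.
\item Let $e(w)$ be the least positive element of $\E(w)$. There is a unique invariant
$\Phi_w\in\Oh(X)_{e(w)}$ with $\Phi_w(w)=1$. Its zero set in $X$ is $X\setminus Gw$, and
$\Oh(Gw)=\Oh(X)[\Phi_w^{-1}]$.
\item If $b(w)<e(w)$, then $\Phi_w\Oh(X)$ is properly contained in the vanishing ideal of
$X\setminus Gw$, the variety $X$ is not normal, and $\Oh(X)$ is not a valuation ring.
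\end{enumerate}
\end{theorem}

\subsection{Generic fundamental invariant of forms}

Let $m\ge2$, and view $w\in W$ as a symmetric tensor with coordinates
$w(\nu_1,\ldots,\nu_D)$. Cayley's invariant is
\[
 P_{D,m}(w):=\sum_{\sigma_1,\ldots,\sigma_D}\ \prod_{j=1}^D\sgn(\sigma_j)
 \prod_{i=1}^m w(\sigma_1(i),\ldots,\sigma_D(i)),
\]
where the $\sigma_j$ run over the permutations of $[m]$. For $D=m$, following~\cite{BI},
we also put
\[
 P_D(w):=\sum_{\sigma_1,\ldots,\sigma_{D+1}}\ \prod_{j=1}^{D+1}\sgn(\sigma_j)
 \prod_{i=1}^{D+1} w(\sigma_i(1),\sigma_{i+1}(2),\ldots,\sigma_{i+D-1}(D)),
\]
with subscripts read modulo $D+1$. The next result contains the two theorems of Howe quoted
as \cite[Thms.~3.14, 3.21]{BI}, together with the nonvanishing in \cite[Thm.~3.22]{BI}.

\begin{theorem}\label{th:forms}
Let $W=\Sym^D\C^m$ with $m\ge2$.
\begin{enumerate}
\item $\Oh(W)^S_d=0$ for $0<d<m$.
\item $\Oh(W)^S_m=\C P_{D,m}$, and $P_{D,m}\ne0$ iff $D$ is even.
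\item If $D=m$, then $\Oh(W)^S_{m+1}=\C P_D$, and $P_D\ne0$ iff $D$ is odd.
\end{enumerate}
\end{theorem}

\begin{proof}
Linear forms on $W$ are the same as homogeneous polynomials of degree $D$ on $\C^m$.
Hence the {\em symbol}
\[
 B(v_1,\ldots,v_d):=L(v_1^{\ot D},\ldots,v_d^{\ot D})
\]
identifies the $d$-linear forms $L$ on $W$ with the polynomials $B$ that are homogeneous of
degree~$D$ in each $v_i$. This respects the action of $\SL_m$ and the permutations of the
arguments. Put $P_B(w):=L(w,\ldots,w)$. By polarization, $B\mapsto P_B$ maps the symmetric
invariant symbols bijectively onto $\Oh(W)^S_d$. If a transposition negates $B$, then $P_B=0$.
By (F4), the invariant symbols are spanned by the products of brackets in which each $v_i$
occurs $D$ times.

1. For $d<m$ there are no brackets.

2. For $d=m$ the only product is $B=[v_1,\ldots,v_m]^D$, and a transposition multiplies it by
$(-1)^D$. Substituting $v_i^{\ot D}$ for the $i$th factor $w$ in the formula for $P_{D,m}$
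gives $B$, so $P_{D,m}=P_B$.

3. For $d=m+1$, let $\Delta_j$ be the bracket that omits $v_j$. The product
$\prod_j\Delta_j^{k_j}$ has degree $\sum_jk_j-k_i$ in $v_i$. These degrees all equal $D=m$
only if all $k_i=1$, so the only product is $B=\Delta_1\cdots\Delta_{m+1}$. Exchanging $v_j$
and $v_{j+1}$ swaps $\Delta_j$ with $\Delta_{j+1}$ and negates the other $m-1$ brackets.
It therefore multiplies $B$ by $(-1)^{m-1}$. The substitution from part~2 turns the formula
for $P_D$ into $\prod_{j=1}^{m+1}[v_j,v_{j-1},\ldots,v_{j-m+1}]=\pm B$, so $P_D=\pm P_B$.
\end{proof}

Substituting arbitrary decomposable tensors in the two formulas also gives products of $D$
and $D+1$ determinants. So $P_{D,m}$ and $P_D$ transform by $\det^D$ and $\det^{D+1}$
on all of $\ot^D\C^m$.

Part~1 of the following corollary is \cite[Thm.~3.15]{BI}.

\begin{corollary}\label{cor:forms}
Let $m\ge2$ and let $w\in\Sym^D\C^m$ be polystable.
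\begin{enumerate}
\item We have $e(w)\ge m$, with equality iff $D$ is even and $P_{D,m}(w)\ne0$.
In that case $\Phi_w=P_{D,m}/P_{D,m}(w)$ on $X$.
\item If $D=m$ is odd, then $e(w)=m+1$ iff $P_D(w)\ne0$. In that case
$\Phi_w=P_D/P_D(w)$ on~$X$.
\end{enumerate}
\end{corollary}

\begin{proof}
A homogeneous invariant that vanishes at $w$ vanishes on $\Ct\cdot Sw$, and hence on $X$.
So by (F2), $d\in\E(w)$ iff some element of $\Oh(W)^S_d$ is nonzero at $w$.
Now apply Theorem~\ref{th:forms}.
\end{proof}

\section{Fundamental invariant of tensors}\label{se:tensors}

The tensor version of the main theorem is \cite[Thms.~5.3, 5.8]{BI}.
The proof in Section~\ref{se:proof} covers it without change.

\begin{theorem}[B\"urgisser and Ikenmeyer]\label{th:main-T}
All three assertions of Theorem~\ref{th:main} hold for polystable $w\in\ot^3\C^m$,
where now $b(w)=m\,a(w)$.
\end{theorem}

\subsection{Generic fundamental invariant of tensors}

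Let $d=m\delta$ and order $[\delta]\times[m]$ lexicographically. For maps
$\xi\colon[d]\to[\delta]$ and $\alpha\colon[d]\to[m]$, let $\eps(\xi,\alpha)$ be the sign of
$(\xi,\alpha)\colon[d]\to[\delta]\times[m]$ if this map is bijective, and $0$ otherwise.
The matrix $\eps$ is the classical one that pairs Specht modules of conjugate shapes.

For $m=n^2$ and $\delta=n$, identify $[d]$ with the cube $[n]^3$ by a fixed ordering, and let
$x,y,z\colon[d]\to[n]$ be the three coordinates. We put
\[
 F_n(w):=\sum_{\alpha,\beta,\gamma\colon[d]\to[m]}
 \eps(x,\alpha)\,\eps(y,\beta)\,\eps(z,\gamma)\prod_{p\in[d]}w_{\alpha(p)\beta(p)\gamma(p)}.
\]
Up to a sign independent of $\alpha$, the number $\eps(x,\alpha)$ is the product of the signs
of $\alpha$ on the slices $x^{-1}(i)$, and likewise for $y$ and $z$. So up to a global sign,
$F_n$ is the polynomial of the same name in~\cite{BI}. The next result corresponds to
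\cite[Thm.~5.9(1),(3) and Thm.~5.13]{BI}.

\begin{theorem}\label{th:tensors}
Let $W=\ot^3\C^m$.
\begin{enumerate}
\item If $d>0$ and $\Oh(W)^S_d\ne0$, then $d=m\delta$ for an integer $\delta\ge\sqrt m$.
\item If $m=n^2$, then $\Oh(W)^S_{n^3}=\C F_n$ and $F_n\ne0$. Moreover,
$F_n(gw)=\chi(g)^nF_n(w)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every $m$th root of unity acts on $W$ as an element of $S$, so we may assume $d=m\delta$.
Identify a $d$-linear form on $\C^k$ with its table of values on basis vectors, which is a
function on the maps $[d]\to[k]$. Let $A_k$ be the space of $\SL_k$-invariant $d$-linear forms.

The row $\eps(\xi,\cdot)$ is zero unless all fibers of $\xi$ have $m$ elements. In that case it
is, up to sign, the product of the brackets indexed by these fibers. By (F4), the rows of $\eps$
span $A_m$. For the same reason, its columns span $A_\delta$. Consider the map $T$ given by
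\[
 (Tu)(\alpha):=\sum_\xi u(\xi)\,\eps(\xi,\alpha).
\]
Its image is the row space. As $\eps$ is real, its kernel is the Hermitian orthogonal complement
of the column space. Hence $T$ restricts to an isomorphism $A_\delta\to A_m$. For a permutation
$\pi$ of $[d]$ we have $\eps(\xi\circ\pi,\alpha\circ\pi)=\sgn(\pi)\,\eps(\xi,\alpha)$, and
therefore $T\pi=\sgn(\pi)\,\pi T$.

Now $A_k^{\ot3}$ is the space of $\SL_k^3$-invariant $d$-linear forms on $\ot^3\C^k$.
Since $\sgn^3=\sgn$, the map $T^{\ot3}$ sends the alternating forms in $A_\delta^{\ot3}$
bijectively onto the symmetric forms in $A_m^{\ot3}$. By polarization we get an isomorphism
\begin{equation}\label{eq:dual}
 \Big({\textstyle\bigwedge^d}(\ot^3\C^\delta)^*\Big)^{\SL_\delta^3}\ \simeq\ \Oh(W)^S_d .
\end{equation}
The left side is zero if $m\delta=d>\delta^3$. This proves part~1.

If $m=n^2$ and $\delta=n$, then $d=\dim\ot^3\C^n$. So the left side of~\eqref{eq:dual} is the
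line spanned by the determinant, which is invariant because $\SL_n^3$ acts on $\ot^3\C^n$ by
matrices of determinant one. The determinant is $\sum_\pi\sgn(\pi)\,\pi u$, where $u$ is the
indicator function of the triple $(x,y,z)$. Its image under $T^{\ot3}$ is
\[
 \sum_\pi\pi\big(\eps(x,\cdot)\ot\eps(y,\cdot)\ot\eps(z,\cdot)\big),
\]
whose value at $(w,\ldots,w)$ is $d!\,F_n(w)$. Thus $F_n$ is a basis of the right side
of~\eqref{eq:dual}. The transformation rule follows from~\eqref{eq:split}.
\end{proof}

The argument for Corollary~\ref{cor:forms} now gives \cite[Thm.~5.11]{BI}.

\begin{corollary}
A polystable $w\in\ot^3\C^m$ satisfies $e(w)\ge m\sqrt m$, that is,
$e(w)/b(w)\ge\sqrt m/a(w)$. For $m=n^2$, equality holds iff $F_n(w)\ne0$, and then
$\Phi_w=F_n/F_n(w)$ on $X$.
\end{corollary}

\section{Proofs of Theorem~\ref{th:main} and Theorem~\ref{th:main-T}}\label{se:proof}

Let $w$ be a polystable form or tensor. We drop $w$ from the notation $a(w)$, $b(w)$, $e(w)$,
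and~$\Phi_w$. An invariant $f$ that is homogeneous of degree $d$, on $Gw$ or on $X$, satisfies
\begin{equation}\label{eq:value}
 f(ty)=t^df(w)\qquad\text{for } t\in\Ct,\ y\in Sw .
\end{equation}
Since $Gw=\Ct\cdot Sw$ is dense in $X$, such an $f$ is determined by $d$ and $f(w)$.

\subsection{Two invariants}

The first lemma is assertion~2 of the theorems.

\begin{lemma}\label{le:Phi}
The monoid $\E(w)$ has a least positive element $e$, and there is a unique invariant
$\Phi\in\Oh(X)_e$ with $\Phi(w)=1$. We have $Gw=\{u\in X\mid\Phi(u)\ne0\}$ and
$\Oh(Gw)=\Oh(X)[\Phi^{-1}]$.
\end{lemma}

\begin{proof}
The set $Sw$ is Zariski closed and misses the origin. So some polynomial is $0$ on $Sw$ and $1$
at the origin. By averaging (F2), we may take it to be invariant. Its homogeneous components of
positive degree are invariants whose values at $w$ sum to $-1$. Hence $e$ exists, and
\eqref{eq:value} gives the existence and uniqueness of $\Phi$.

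By~\eqref{eq:value}, $\Phi$ has no zero on $Gw$. Conversely, let $u\in X$ with $\Phi(u)\ne0$.
By (F1), $u=\lim t_jy_j$ with $t_j\in\Ct$ and $y_j\in Sw$. Then
$t_j^e=\Phi(t_jy_j)\to\Phi(u)$, so along a subsequence $t_j$ converges to some $t\ne0$.
Along it, $y_j\to t^{-1}u$, and this limit lies in the closed set $Sw$. Thus $u\in Gw$.
The last claim is now (F3).
\end{proof}

\begin{lemma}\label{le:phi}
The period $a$ is finite, $b$ is an integer, and $\E(w)\subseteq b\Z$. The formula
$\phi(gw):=\chi(g)^a$ defines an invariant $\phi\in\Oh(Gw)$ that is homogeneous of degree $b$.
\end{lemma}

\begin{proof}
Let $f\in\Oh(X)$ be a nonzero homogeneous invariant of degree $d>0$; one exists by
Lemma~\ref{le:Phi}. Then $f(w)\ne0$. For a primitive $m$th root of unity $\zeta$, an element of
$S$ acts as $\zeta^q$, so $\zeta^{qd}=1$. Hence $\ell:=qd/m$ is an integer, and
\eqref{eq:split} gives
\[
 f(gw)=s^{qd}f(w)=\chi(g)^\ell f(w).
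\]
So the group $\chi(\stab(w))$ consists of $\ell$th roots of unity. Its order $a$ is therefore
finite and divides $\ell$, which says that $d/b=\ell/a$ is an integer.

As $\chi^a$ is trivial on $\stab(w)$ and on $S$, the function $\phi$ is well defined, regular by
(F1), and invariant. By~\eqref{eq:split}, $\phi(s^qv)=s^{ma}\phi(v)$ for all $s\in\Ct$ and
$v\in Gw$. Taking for $s$ a primitive $q$th root of unity shows that $b=ma/q$ is an integer.
The same identity then says that $\phi$ has degree $b$.
\end{proof}

\subsection{Clearing one denominator}\label{se:clear}

\begin{proof}[Proof of assertions 1 and 3]
Since $\phi\in\Oh(Gw)=\Oh(X)[\Phi^{-1}]$, there is a least $N\ge0$ with
\[
 \psi:=\Phi^N\phi\in\Oh(X).
\]
This is a nonzero invariant of degree $Ne+b$. So $\E(w)$ contains both $Ne$ and $Ne+b$.
As $\E(w)\subseteq b\Z$, it generates $b\Z$. This proves assertion~1.

Now let $b<e$. Then $b\notin\E(w)$, so $\phi\notin\Oh(X)$ and $N\ge1$. Put $k:=e/b\in\N$.
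By~\eqref{eq:value} we have $\phi^k=\Phi$ on $Gw$, and hence
\[
 \psi^k=\Phi^{Nk+1}\quad\text{on } X .
\]
Thus $\psi$ vanishes on the zero set $X\setminus Gw$ of $\Phi$. But $\psi\notin\Phi\Oh(X)$ by the
minimality of $N$. Finally, $\phi=\psi/\Phi^N$ lies in the fraction field of $\Oh(X)$ and
satisfies $\phi^k=\Phi$, yet it is not in $\Oh(X)$. So $\Oh(X)$ is not integrally closed.
That is, $X$ is not normal, and in particular $\Oh(X)$ is not a valuation ring.
\end{proof}

\begin{example}
The invariants of ternary cubics are generated by Aronhold's invariants $I_4$ and $I_6$, of
degrees $4$ and $6$. Let $w$ be a smooth cubic at which neither vanishes, and scale both to take
the value $1$ at $w$. Then $e=4$, $b=2$, and $N=1$, and the three functions in the proof are
$\Phi=I_4$, $\psi=I_6$, and $\phi=I_6/I_4$. The relation $\psi^k=\Phi^{Nk+1}$ is the equation
$I_6^2=I_4^3$ of a cusp.
\end{example}

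\end{document}
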